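\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fs{\mathfrak s}
\def\fu{\mathfrak u}
\def\fsl{\mathfrak{sl}}
\def\fsp{\mathfrak{sp}}
\def\Ad{\operatorname{Ad}}
\def\Ind{\operatorname{Ind}}
\def\Gr{\operatorname{Gr}}
\def\pf{\noindent{\bf Proof:} }
\def\qed{\hfill$\Box$\medskip}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Actions of $SU_n$ on Complex Manifolds\medskip\\ of Dimension at Most $2n-2$}
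\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We classify the non-trivial, not necessarily effective, holomorphic actions of $SU_n$, $n\ge2$, on connected complex manifolds of dimension at most $2n-2$. In dimension $2n-1$ the same problem contains the classification of closed oriented hyperbolic $3$-manifolds.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Let $n\ge2$, $K=SU_n$ and $G=SL_n(\CC)$. By a {\it $K$-manifold} we mean a complex manifold $M$ with a continuous, hence real-analytic, action of $K$ by biholomorphic transformations. Its complex dimension is denoted by $m$. Two $K$-manifolds are {\it equivalent} if there is an equivariant biholomorphism between them. Composing an action with $k\mapsto\overline k$ gives the {\it dual} action.

Such actions are understood in the lowest dimensions. If $m<n$, the only connected manifold with a non-trivial action is $\CC\PP^{n-1}$; see Huckleberry and Isaev \cite{HI}, where all classical simple groups are treated in their minimal dimension. Isaev and Kruzhilin \cite{IK} classified the effective actions with $m=n$. They named two directions in which one could go further: other dimensions, and actions with a kernel.

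More is known for algebraic or compact K\"ahler manifolds. Mabuchi \cite{Ma} classified the smooth complete $n$-folds with an action of $G$ (see also \cite{An}), and Nakano \cite{Na} the smooth complete fourfolds on which $SL_3(\CC)$ has an open orbit. Compact K\"ahler manifolds with real hypersurface orbits are described in \cite{HS}, and normal varieties with horospherical or spherical orbits in \cite{Pa}, \cite{T}, \cite{La}. In these works the complex group acts. On a general $K$-manifold $G$ acts only locally, and an example of Rossi \cite{R} shows that the local action need not be globalizable.

Here we classify all non-trivial actions with $m\le2n-2$, for every $n\ge2$ (Theorem \ref{main}). We assume neither effectiveness nor compactness, and $M$ need not be K\"ahler. The answer is simplest for $m\le2n-5$. Take a connected complex manifold $F$ of dimension $m-n+1$ with a circle action, and a closed hypersurface $D\subset F$, possibly empty, that consists of fixed points and has normal weight $1$. Form $(S^{2n-1}\times F)/S^1$ and contract the hypersurface $\CC\PP^{n-1}\times D$ onto $D$. Up to duality this gives every action, and the pair $(F,D)$ is a complete invariant. Any classification for $m>n$ must involve an arbitrary manifold $F$, as the products $\CC\PP^{n-1}\times F$ show.

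In Section 1 we describe the isotropy algebras of the local $G$-action. With a few exceptions, they contain a conjugate of the algebra of strictly upper triangular matrices. Actions all of whose isotropy algebras have this property are called horospherical. In Section 2 we classify them, in all dimensions, by torus actions with marked hypersurfaces (Theorem \ref{horo}).

Sections 3 and 4 deal with the exceptions. These are the invariant domains in a short list of manifolds, Rossi's surface among them (Theorem \ref{open}), and a family of $6$-dimensional $SU_4$-manifolds that correspond to complex surfaces with an action of $O_2$ (Theorem \ref{six}).

In Section 5 we assemble the classification and write it out for $m=n$. We then show that the bound $2n-2$ cannot be raised for any $n$. Every closed oriented hyperbolic $3$-manifold is the orbit space of a compact $K$-manifold of dimension $2n-1$ that belongs to none of our families (Proposition \ref{sharp}). In particular, dimension $n+1$ is settled for all $n\ge3$, while for $n=2$ it already contains these examples.

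Several of our tools have been used before. The map $p\mapsto\fg_p$ sending a point to its isotropy algebra is the anticanonical map of \cite{IK}, \cite{HI}. The marked hypersurfaces play the role of the colors of a horospherical variety, and our conditions on them correspond to the smoothness criterion in \cite{Pa}, \cite{T}. The quotient (\ref{rel}) is of the kind used in symplectic implosion \cite{GJS}. In Section 4 we adapt the device of Asoh \cite{As} and Uchida \cite{U} of encoding an action by a fixed point set together with a map to a projective space.

\section{Description of Isotropy Algebras}

Let $M$ be a $K$-manifold and $\fg=\fsl_n(\CC)$. By complex linearity, every $\xi\in\fg$ defines a complex vector field $\xi_M$ on $M$. The $(1,0)$-parts of these fields are holomorphic and generate a local action of $G$, which is respected by $K$-equivariant holomorphic maps. The {\it isotropy algebra}
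$$
\fg_p:=\{\xi\in\fg:\xi_M(p)\in T^{0,1}_pM\}
$$
is a complex subalgebra of codimension at most $m$, and $\fg_p\cap\mathfrak{su}_n$ is the Lie algebra of the stabilizer $K_p$. We have $\fg_{kp}=\Ad(k)\fg_p$, and the conjugacy class of $\fg_p$ is constant along local $G$-orbits.

Three classical facts will be used without comment. A compact group of biholomorphisms is linear in suitable coordinates near a fixed point. Proper holomorphic maps take analytic sets to analytic sets. A continuous map between complex manifolds is holomorphic if its graph is analytic.

A subset $I\subset\{1,\dots,n-1\}$ divides $\{1,\dots,n\}$ into {\it blocks}, with a cut after each $i\in I$. Let $P_I\subset G$ be the group of block upper triangular matrices, $\fp_I$ its Lie algebra, and $\fn_I$ the strictly block upper triangular part of $\fp_I$. Put $L_I=P_I\cap K$, and let $S_I\subset L_I$ be the product of the special unitary groups of the blocks. The leading principal minors $\omega_i$, $i\in I$, identify $T_I:=L_I/S_I$ with $(S^1)^I$. The {\it $i$-th circle} of $T_I$ is represented by the matrices $\operatorname{diag}(1,\dots,t,t^{-1},\dots,1)$ with $t$ in position $i$. We write $T$ for the diagonal torus of $K$, so that $L_I=TS_I$. We write $B$ for the upper triangular subgroup of $G$ and $E_{ij}$ for the matrix units.

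Let $\fu$ be the algebra of strictly upper triangular matrices. A subalgebra of $\fg$ is {\it horospherical} if it contains a conjugate of $\fu$. A $K$-manifold is {\it horospherical} if all its isotropy algebras are. Our subalgebras are not assumed to be algebraic.

\begin{lemma}\label{sandwich}
If a subalgebra $\fh\subset\fg$ contains $\fu$, then $[\fp_I,\fp_I]\subset\fh\subset\fp_I$, where $I=\{i:E_{i+1,i}\notin\fh\}$. The normalizer of $\fh$ in $G$ is $P_I$.
\end{lemma}

\pf The normalizer is an algebraic subgroup containing $\exp\fu$. Every such subgroup lies between $[P_I,P_I]$ and $P_I$ for some $I$ (see \cite{Pa}, \cite{T}). Thus $\fh\subset\fp_I$, and $\fh$ is normalized by each simple factor of the block diagonal algebra. It meets each factor non-trivially, so it contains them all, and therefore contains $[\fp_I,\fp_I]$. This also gives the formula for $I$. Finally, $P_I$ acts trivially on $\fp_I/[\fp_I,\fp_I]$ and so normalizes $\fh$.\qed

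\begin{example}\label{alg}\rm
The following subalgebras are not horospherical:

(a) the stabilizer of a line and a complementary hyperplane in $\CC^n$, $n\ge3$;

(b) the common stabilizer of two distinct lines;

(b$^*$) the common stabilizer of two distinct hyperplanes, $n\ge3$;

(c) the symplectic algebra $\fsp_4\subset\fsl_4$.

\noindent The first three have codimension $2n-2$, and the last has codimension $5$. Passing to the dual action interchanges (b) and (b$^*$).
\end{example}

\begin{proposition}\label{subalg}
A complex subalgebra $\fh\subset\fg$ of codimension at most $2n-2$ is either horospherical or conjugate to an algebra of Example \ref{alg}.
\end{proposition}

\pf Choosing a composition series of $\CC^n$, we may assume that $\fh\subset\fp=\fp_I$ and that $\fh$ is irreducible in each diagonal block. Let $r$ be the number of blocks. Write $\fp=\fl\oplus\fn$, with $\fl$ block diagonal and $\fn=\fn_I$.

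Let $r=1$ and $\fh\ne\fg$. The matrices of rank one form a projective variety of dimension $2n-2$ in $\PP(\mathfrak{gl}_n)$, so $\fh+\CC\cdot\mathrm{id}$ contains one. By Cartan's classification of irreducible algebras of infinite type \cite{GQS}, an irreducible complex linear Lie algebra containing a matrix of rank one is $\mathfrak{gl}_n$, $\fsl_n$, $\fsp_n$ or $\fsp_n+\CC\cdot\mathrm{id}$. Hence $\fh=\fsp_n$ with $n\ge4$. Its codimension $(n-2)(n+1)/2$ is at most $2n-2$ only for $n=4$. We have shown that a proper irreducible subalgebra of $\fsl_a$ has codimension at least $2a-1$, unless it is $\fsp_4\subset\fsl_4$.

Let $r=2$, with blocks of sizes $a$ and $b$. If $n=2$, then $\fh$ contains $\fu$ or is a Cartan subalgebra, which is case (b). So let $n\ge3$, and project $\fh$ to $\fs=\fsl_a\oplus\fsl_b$. If the image in $\fsl_a$ were proper, the codimension of $\fh$ would be at least $ab+2a-1$ with $a\ge2$, or at least $4b+5$ with $a=4$. Both numbers exceed $2n-2$. The same applies to $\fsl_b$. Hence the image in $\fs$ is either $\fs$ or the graph of an isomorphism, with $a=b\ge2$. A graph would give codimension at least $2a^2-1>4a-2$. So $\fh$ maps onto $\fs$, and by the Levi--Malcev theorem we may assume that $\fs\subset\fh$. The $\fs$-module $\fn$ is irreducible and does not occur in $\fl$. Therefore either $\fn\subset\fh$, and then $\fu\subset\fh$, or $\fh\subset\fl$. In the second case $2ab\le2n-2$, so $\{a,b\}=\{1,n-1\}$ and $\fh=\fl$. This is case (a).

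Let $r\ge3$. Then $\fp$ has codimension at least $2n-3$, with equality only when the block sizes are $1,1,n-2$ in some order. If $\fh\ne\fp$, equality holds and $\fh$ has codimension $1$ in $\fp$. Suppose that $\fn\subset\fh$. The image of $\fh$ in $\fsl_{n-2}$ is irreducible of codimension at most $1$, so it is everything. Taking brackets, we get $[\fl,\fl]\subset\fh$, and hence $\fu\subset\fh$.

Otherwise $\fh+\fn=\fp$. Take a diagonal matrix $\delta\in\fg$ on which the roots have pairwise distinct non-zero values. All elements of $\delta+\fn$ are conjugate under $P_I$, so we may assume that $\delta\in\fh$. Then $\fh$ is spanned by diagonal matrices and matrix units. It therefore contains $\fl$ and omits exactly one $E_{ij}\in\fn$. Since $\fh\cap\fn$ is $\fl$-invariant, this entry is a whole off-diagonal block. It is not the corner block, which is spanned by brackets of the other two. So it joins two adjacent blocks of size $1$, and we are in case (b) or (b$^*$).\qed

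We say that an $SU_4$-manifold is {\it of type $\fsp_4$} if $\fg_p$ is conjugate to $\fsp_4$ for a dense set of points $p$.

\begin{proposition}\label{three}
Let $M$ be a connected $K$-manifold with $m\le2n-2$. Then either $M$ is horospherical, or some $\fg_p$ has codimension $m$ and is conjugate to an algebra of Example \ref{alg}, or $n=4$, $m=6$ and $M$ is of type $\fsp_4$.
\end{proposition}

\pf The points with horospherical isotropy form the projection to $M$ of the analytic set
\begin{equation}\label{inc}
\{(p,gB)\in M\times G/B:\Ad(g)\fu\subset\fg_p\}.
\end{equation}
This projection is analytic, so its complement is empty or dense. Apply Proposition \ref{subalg} at the points of the complement.\qed

\section{Case of Horospherical Isotropy}

There is no restriction on $m$ in this section. Since the complexification of $L_I$ need not act on an $L_I$-manifold $F$, we construct complex structures on $K\times_{L_I}F$ directly. We identify $x\in F$ with $[1,x]$.

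\begin{lemma}\label{ind}
Let $L=L_I$ act by biholomorphisms on a complex manifold $F$, and let $\fl$ be the complexified Lie algebra of $L$. Let $\fh_x$, $x\in F$, be a holomorphic family of subalgebras of $\fg$ with $\fh_{lx}=\Ad(l)\fh_x$ for $l\in L$. Assume that $\fh_x\cap\fl$ acts trivially on $F$, and that $\fg/\fl$ is the direct sum of the image of $\fh_x$ and its conjugate with respect to $\mathfrak{su}_n$.

Then $K\times_LF$ has a unique invariant complex structure for which the inclusion of $F$ is holomorphic and $\fh_x\subset\fg_x$ for all $x\in F$. Any $L$-equivariant holomorphic map $\iota$ from $F$ to a $K$-manifold $M$, such that $\fh_x\subset\fg_{\iota(x)}$, extends to an equivariant holomorphic map $K\times_LF\to M$.
\end{lemma}

\pf On $K\times F$ consider the complex distribution $\mathcal E=\fh_x\oplus T^{0,1}_xF$, where $\fh_x$ is translated along $K$ from the left. It is invariant under $K$ and under $L$. It is involutive, because the $\fh_x$ are subalgebras and depend holomorphically on $x$.

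The image of $\mathcal E$ in the complexified tangent space of $K\times_LF$ at $x$ meets $T_xF\otimes\CC$ in $T^{0,1}_xF$. In the quotient $\fg/\fl$ it projects onto the image of $\fh_x$. It is therefore complementary to its conjugate, and so is the $(0,1)$-space of an invariant almost complex structure. Local $(0,1)$-fields lift to sections of $\mathcal E$, so this structure is integrable. Any structure with the stated properties has the same $(0,1)$-spaces. Finally, the map $(k,x)\mapsto k\iota(x)$ sends $\mathcal E$ into $T^{0,1}M$.\qed

For the constant family $\fh_x=\fn_I$ we denote the resulting $K$-manifold by $\Ind_IF$. Its projection to $K/L_I=G/P_I$ is holomorphic.

\begin{definition}\label{datum}
A {\rm datum} $(I,F,D)$ consists of a subset $I\subset\{1,\dots,n-1\}$, a connected complex manifold $F$ on which $T_I$ acts by biholomorphisms, and closed $T_I$-invariant smooth complex hypersurfaces $D_i\subset F$, $i\in I$, possibly empty or disconnected, such that

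\noindent (i) the $i$-th circle fixes $D_i$ pointwise and acts on its normal bundle with weight $1$;

\noindent (ii) $D_i$ and $D_j$ have no common component if $i\ne j$;

\noindent (iii) $D_i$ is empty unless the cut $i$ borders on a block of size $1$, and $D_i\cap D_j$ is empty if $i$ and $j$ are consecutive elements of $I$.

\noindent An isomorphism of data with the same $I$ is a $T_I$-equivariant biholomorphism respecting each $D_i$.
\end{definition}

Put $J(x)=\{i:x\in D_i\}$. Condition (iii) says that different elements of $J(x)$ cut different blocks of $I\setminus J(x)$, and that each of them cuts off a piece of size $1$. Let $M(I,F,D)$ be the topological quotient of $K\times F$ by the relation
\begin{equation}\label{rel}
(kts,x)\sim(k,tx),\qquad t\in T,\quad s\in S_{I\setminus J(x)}.
\end{equation}
There is a natural equivariant surjection $\pi:\Ind_IF\to M(I,F,D)$.

\begin{example}\rm
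(I). For $I=\{1\}$ we have $\Ind_IF=(S^{2n-1}\times F)/S^1$, where $(tz,x)\sim(z,tx)$. The map $\pi$ contracts $\CC\PP^{n-1}\times D_1$ onto $D_1$. For $F=\CC$ with weight $1$ and $D_1=\{0\}$ we obtain $\CC^n$.

(II). Let $I=\{1,2\}$, and let $T_I$ act on $F=\CC\cup\{\infty\}$ through the character $\omega_2/\omega_1$. With $D_1=\{\infty\}$ and $D_2=\{0\}$ we obtain the Grassmannian $\Gr(2,n+1)$.

(III). Let $I=\{1,2\}$, and let $F$ be $T_I$ itself, made into an elliptic curve. We obtain a homogeneous complex structure on $SU_n/SU_{n-2}$, whose isotropy algebras are not algebraic.
\end{example}

For a finite-dimensional complex $S_I$-module $R$, let $R^+$ be the span of its highest weight vectors.

\begin{lemma}\label{module}
If $R=S_IR^+$, then $R$ is the direct sum of a trivial module and of modules $R_j$, where each $R_j$ is the standard module of a factor of $S_I$ or its dual, and different $R_j$ belong to different factors.
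\end{lemma}

\pf Fix a factor $SU_a$. Every vector of $R$ is annihilated by a conjugate of the strictly upper triangular subalgebra of $\fsl_a$. Hence the projectivization of any non-trivial irreducible $SU_a$-submodule is a single flag manifold of $SL_a(\CC)$. The only such flag manifolds that are projective spaces are $\PP(\CC^a)$ and its dual, so the submodule is $\CC^a$ or its dual. No conjugate of the triangular subalgebra annihilates two independent vectors, two independent covectors, or a vector and a covector with non-zero pairing. So $R$ has at most one non-trivial $SU_a$-summand. The other factors act on it by scalars, hence trivially.\qed

\begin{theorem}\label{horo}
For every datum, $M(I,F,D)$ has a unique complex structure for which $\pi$ is holomorphic. With this structure it is a connected horospherical $K$-manifold of dimension $\dim G/P_I+\dim F$. Every connected horospherical $K$-manifold is equivalent to some $M(I,F,D)$. The set $I$ is determined by the manifold, and equivalences correspond bijectively to isomorphisms of data.
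\end{theorem}

\pf {\it Step 1: the orbit structure.} Let $M$ be connected and horospherical, and put
$$
F=\{x\in M:\fu\subset\fg_x\}.
$$
This set is closed and $T$-invariant, and $M=KF$ because $G=KB$. For $x\in F$ let $I(x)$ be the set attached to $\fg_x$ by Lemma \ref{sandwich}. The connected group $S_{I(x)}$ fixes $x$. If $x$ and $kx$ both lie in $F$, then $k$ conjugates the normalizer $P_{I(x)}$ of $\fg_x$ to $P_{I(kx)}$. Both groups contain $B$, so they coincide and $k\in L_{I(x)}=TS_{I(x)}$.

The map $K\times F\to M$ is proper. Thus $M$ is the topological quotient of $K\times F$ by $(kts,x)\sim(k,tx)$, where $t\in T$ and $s\in S_{I(x)}$. In particular $F/T$ is homeomorphic to $M/K$, and $F$ is connected.

{\it Step 2: the local structure of $F$.} Fix $p\in F$, and put $Q=P_{I(p)}$ and $S=S_{I(p)}$. We have $i\in I(x)$ exactly when the holomorphic field of $E_{i+1,i}$ does not vanish at $x$. So $F'=\{x\in F:I(x)\supset I(p)\}$ is open in $F$, and $M'=KF'$ is open in $M$. By Step 1 the formula $\rho(kx)=kQ$, $x\in F'$, defines a continuous equivariant map $\rho:M'\to G/Q$. Its graph is the image of the set (\ref{inc}) under the proper map $M'\times G/B\to M'\times G/Q$. Hence $\rho$ is holomorphic.

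Since $K$ is transitive on $G/Q$, the map $\rho$ is a submersion. Its fiber $Y=SF'$ is therefore a complex submanifold. The holomorphic fields of $\fn_{I(p)}$ vanish on $Y$, because they vanish on $F'$ and $S$ normalizes $\fn_{I(p)}$. Linearize the action of $S$ on $Y$ at $p$, identifying a neighborhood of $p$ with a ball in $R=T_pY$. In this ball $F$ is given by $R^+$, and $R=SR^+$.

By Lemma \ref{module}, $F$ is smooth near $p$ and has coordinates $(z_j,w)$. Here $z_j$ is the coordinate on the highest weight line of $R_j$, and $w$ belongs to the trivial summand. Exactly one matrix $E_{i+1,i}$ with $i\notin I(p)$ moves the highest weight line of $R_j$. Its index $i_j$ cuts off the first or the last element of the corresponding block. Thus near $p$
$$
I(x)=I(p)\cup\{i_j:z_j(x)\ne0\}.
$$
The generic value of $I(x)$ near a point is consequently locally constant. As $F$ is connected, it is one set $I$, which contains every $I(x)$. So $S_I$ acts trivially on $F$, and $T_I$ acts on $F$.

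For $i\in I$ put $D_i=\{x\in F:i\notin I(x)\}$. The sets $D_i$ passing through $p$ are the hyperplanes $D_{i_j}=\{z_j=0\}$. The $i_j$-th circle multiplies $z_j$ by $t$ and fixes the other coordinates. Hence $(I,F,D)$ is a datum, with $I(x)=I\setminus J(x)$. By Step 1 we have $M=M(I,F,D)$ as a topological $K$-space, and $\pi$ is holomorphic by Lemma \ref{ind}.

{\it Step 3: uniqueness.} Suppose that two complex structures on $M(I,F,D)$ make $\pi$ holomorphic. The graph of the identity is the image of the proper holomorphic map $(\pi,\pi)$, so the two structures coincide. It follows that an isomorphism of data induces an equivalence. Conversely, the datum of Steps 1 and 2 is defined by the action alone. So an equivalence restricts to an isomorphism of these data, and it is determined by this restriction.

{\it Step 4: existence.} Let a datum be given. It suffices to show that each $x\in F$ has a $T_I$-invariant neighborhood which is the datum of a horospherical $K$-manifold, in the sense of Steps 1 and 2. Indeed, by Step 3 the resulting complex structures agree on overlaps. The space $M(I,F,D)$ is then Hausdorff, since the pieces are preimages of open subsets of the Hausdorff space $F/T$.

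Put $J=J(x)$, and let $Z$ be the component of $\{y:J(y)=J\}$ containing $x$. The product $C_J\subset T_I$ of the circles with indices in $J$ fixes $Z$ pointwise. Linearize and diagonalize it at a point of $Z$. By (i) and (ii) we get coordinates $((z_j)_{j\in J},w)$ in which $D_j=\{z_j=0\}$, while the $j$-th circle multiplies $z_j$ by $t$ and fixes the other coordinates. Comparing weights in power series shows that two such coordinate systems are related near $Z$ by
$$
w'=w'(w),\qquad z_j'=a_j(w)z_j.
$$
Let $\mathcal N_j$ be the restriction to $Z$ of the normal bundle of $D_j$. These coordinates identify the germ of $F$ along $Z$ with the germ of $\bigoplus_{j\in J}\mathcal N_j$ along its zero section. The identification is canonical, hence $T_I$-equivariant. So we may assume that $F=\bigoplus\mathcal N_j$, with $D_j=\{z_j=0\}$ for $j\in J$ and with the other $D_i$ empty.

Let $I'=I\setminus J$. For $j\in J$ let $R_j$ be the $L_{I'}$-submodule of $\bigwedge^j\CC^n$ generated by $v_j=e_1\wedge\dots\wedge e_j$. By (iii) the $R_j$ are standard or dual modules of distinct factors of $S_{I'}$. Let $\mathcal N_j'$ be $\mathcal N_j$ with the $T_I$-action twisted by $\omega_j^{-1}$. The group $C_J$ acts trivially on $\mathcal N_j'$, so $L_{I'}$ acts on it through $T_{I'}=T_I/C_J$. Hence $L_{I'}$ acts on the total space
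$$
Y=\bigoplus_{j\in J}\mathcal N_j'\otimes R_j.
$$
The subbundle $\bigoplus\mathcal N_j'\otimes v_j$ is $T$-equivariantly isomorphic to $F$, and $Y=S_{I'}F$.

The fields of $\fu$ have only one common zero on $G/P_{I'}$. So their common zeros on $\Ind_{I'}Y$ lie in $Y$, where they form exactly $F$. Thus $\Ind_{I'}Y=KF$ is horospherical. For $y\in F$ we have $I(y)=I'\cup\{j\in J:z_j(y)\ne0\}$, so its datum is the given one. The dimension formula holds because $\pi$ is bijective over a dense open set.\qed

\section{Case of an Open Local Orbit}

We now treat the second alternative of Proposition \ref{three}, beginning with the model manifolds. The compact ones are well known; see \cite{Ah}, \cite{HS}. Write $\PP=\CC\PP^{n-1}$, and let $\PP^*$ be the dual projective space.

\begin{example}\label{models}\rm
(a). For $n\ge3$ let $W=\PP\times\PP^*$. Put $\tau([z],[\zeta])=1-|\zeta(z)|$, where $z$ and $\zeta$ have norm $1$.

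(b). Let $\mathcal B$ be the blow-up of $\PP\times\PP$ along the diagonal, and let $W=\mathcal B/\ZZ_2$ be its quotient by the interchange of the factors. These are bundles over $\Gr(2,n)$ with fibers $\CC\PP^1\times\CC\PP^1$ and $\CC\PP^2$. Put $\tau([z],[z'])=|\langle z,z'\rangle|$ for unit vectors $z,z'$.

For $n=2$ the set $\{\tau>0\}\subset\CC\PP^1\times\CC\PP^1$ is diffeomorphic to the normal bundle of the diagonal, which has degree $2$. It therefore has a double covering $\mathcal X$ branched along the diagonal, and the action of $SU_2$ lifts to $\mathcal X$. This is Rossi's surface \cite{R}, \cite{IK}.

(c). For $n=4$ let $V=\bigwedge^2\CC^4=\RR^6\otimes\CC$. The group $K$ acts on $V$ through $SO_6$ and preserves the quadratic form $q(v)=\sum v_i^2$. Let $W=\PP(V)$, and put $\tau([v])=1-|q(v)|$ for $|v|=1$. The quadric $\mathcal Q^5=\{q(v)=t^2\}\subset\PP(V\oplus\CC)$ is a branched double covering of $W$.
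\end{example}

In each case $G$ has two orbits in $W$. One is the hypersurface $\partial W=\{\tau=1\}$, which is a flag manifold. The other is $W^0=G/N_G(\fh)$, where $\fh$ is the algebra with the same letter in Example \ref{alg}. The $K$-orbits are the fibers of $\tau:W\to[0,1]$. They are real hypersurfaces for $0<\tau<1$, and the orbit $\{\tau=0\}$ has real codimension at least $2$.

We write $\widetilde W\to W$ for any one of the following maps: the identity of $W$, the double coverings $\mathcal B\to\mathcal B/\ZZ_2$ and $\mathcal Q^5\to\PP(V)$, and, for $n=2$, the map $\mathcal X\to\mathcal B/\ZZ_2$ of degree $4$ onto $\{\tau>0\}$. Each is finite over its image, unramified over $W^0$, and one-to-one over $\partial W$.

The real hypersurface orbits in $\PP\times\PP^*$ and in $\mathcal B$ are $S^{2n-3}$-bundles over $\PP$. In $\mathcal Q^5$ they are copies of $SO_6/SO_4$, and in $\mathcal X$ they are copies of $S^3$. The orbits $\{\tau=0\}$ in the first three manifolds are $\PP$, a flag manifold, and $S^5$. All these orbits are simply connected, except for the hypersurfaces in $\mathcal B$ when $n=2$.

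An invariant domain $\Omega^0\subset W^0$ deformation retracts onto one of its orbits. So its fundamental group is trivial in case (a) and is $\ZZ_2$ in cases (b) and (c), with one exception: for $n=2$ and $\Omega^0\subset\{\tau>0\}$ it is a subgroup of order $4$ of $SU_2$, hence $\ZZ_4$. Therefore {\it every connected covering of $\Omega^0$ is the restriction of exactly one of the maps $\widetilde W\to W$.}

\begin{theorem}\label{open}
Let $M$ be a connected $K$-manifold. Suppose that some $\fg_p$ has codimension $m$ and is conjugate to the algebra $\fh$ of Example \ref{alg} (a), (b) or (c). Then $M$ is equivalent either to an invariant domain in one of the corresponding manifolds $\widetilde W$, or, in case (b) with $n\ge3$, to an invariant domain in $\PP\times\PP$ containing the diagonal. No two of these domains are equivalent.
\end{theorem}

\pf Let $M^0$ be the set of points where $\fg_p$ has codimension $m$. Its complement is a proper analytic subset, so $M^0$ is connected. The local $G$-orbits in $M^0$ are open, so all $\fg_p$ with $p\in M^0$ are conjugate to $\fh$. Identifying $W^0$ with the conjugacy class of $\fh$ in a Grassmannian, we obtain an equivariant holomorphic map
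$$
\varphi:M^0\to W^0,\qquad p\mapsto\fg_p.
$$
It respects the local $G$-actions and is therefore locally biholomorphic. In Pl\"ucker coordinates it is given by minors of the matrix of the holomorphic fields of $\fg$. Hence it is meromorphic as a map from $M$ to $W$.

In particular $K$ has real hypersurface orbits in $M$. By \cite{Mo}, $M/K$ is a connected $1$-manifold, possibly with boundary, and the orbits of real codimension at least $2$ give boundary points. So $M\setminus M^0$ consists of at most two orbits, and these are complex submanifolds.

For $p\in M^0$ the map $\varphi$ identifies a slice at $p$ with a slice at $\varphi(p)$, and $K_p$ has finite index in $K_{\varphi(p)}$. If $\tau(\varphi(p))>0$, both groups act trivially on the one-dimensional slice. If $\tau(\varphi(p))=0$, both are transitive on the spheres in the slice, since these spheres are connected. Thus $\tau\circ\varphi$ induces a local homeomorphism $M^0/K\to[0,1)$. It follows that $M^0/K$ is an interval on which $\tau\circ\varphi$ is strictly monotone. Hence $\varphi$ is proper over $\Omega^0=\varphi(M^0)$, and so is a finite covering of $\Omega^0$. It lifts to a biholomorphism $\psi$ of $M^0$ onto the preimage of $\Omega^0$ in some $\widetilde W$. The lift is equivariant because $K$ is connected. This settles the case $M=M^0$.

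Suppose next that $M\setminus M^0$ consists of complex hypersurfaces. The indeterminacy set of $\varphi$ is an invariant subset of these orbits and has codimension at least $2$ in $M$, so it is empty. If $O\subset M\setminus M^0$ is an orbit, then $\varphi(O)$ is a complex $K$-orbit, and hence equals $\partial W$. By the monotonicity of $\tau\circ\varphi$ there is only one such $O$, and $\Omega^0\cup\partial W$ is open in $W$. As $\widetilde W\to W$ is finite and one-to-one over $\partial W$, the map $\psi$ extends continuously, hence holomorphically, to $M$. On $O$ it is an equivariant map onto a simply connected orbit of the same dimension, so it is bijective there. Thus $\psi$ is an equivalence of $M$ with the preimage of $\Omega^0\cup\partial W$.

Finally, suppose that some orbit $O\subset M\setminus M^0$ has complex codimension at least $2$. Blow up all such orbits and apply the preceding paragraph. We find that $O=M\setminus M^0$ and that the blow-up is a domain in some $\widetilde W$. The exceptional divisor is the preimage $\partial\widetilde W$ of $\partial W$. So $\partial\widetilde W$ fibers equivariantly into projective spaces, and its normal bundle has degree $-1$ on their lines.

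In cases (a) and (c), and for $n=2$, this normal bundle is ample, which is a contradiction. In case (b) with $n\ge3$ we have $\partial\widetilde W=G/P_{\{1,2\}}$. This is not a projective space, so $O$ is $\Gr(2,n)$ or $\PP$. On the fibers over $\Gr(2,n)$ the normal degree is $2$ in $\mathcal B$ and $4$ in $\mathcal B/\ZZ_2$. On lines in the fibers over $\PP$ it is $-1$ and $-2$ respectively. Hence $\widetilde W=\mathcal B$, and the contraction has the same fibers as $\mathcal B\to\PP\times\PP$. The induced homeomorphism of $M$ onto a domain in $\PP\times\PP$ has analytic graph and is therefore an equivalence.

The conjugacy class of $\fh$, the degree of $\varphi$, the interval $\tau(\varphi(M^0))$, and the presence and dimension of $M\setminus M^0$ are invariants of $M$. They distinguish all the domains in the statement.\qed

\section{Exceptional Actions of $SU_4$}

In this section $n=4$, and $V$ and $q$ are as in Example \ref{models} (c). For $\ell=[v]\in\PP(V)$ let $\fh_\ell\subset\fg$ be the annihilator of $v$. These algebras have dimension $10$ and form a holomorphic family. If $q(v)\ne0$, then $\fh_\ell$ is conjugate to $\fsp_4$ and annihilates no other line of $V$. If $q(v)=0$, then $\ell$ represents a plane in $\CC^4$. In this case $\fh_\ell$ is conjugate to $[\fp_{\{2\}},\fp_{\{2\}}]$, and this plane is its only non-zero proper invariant subspace.

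Split $\RR^6=\RR^2\oplus\RR^4$ so that $\RR^2\otimes\CC$ is spanned by $e_1\wedge e_2$ and $e_3\wedge e_4$. Let $S\subset L\subset N$ be the preimages in $K$ of $SO_4$, $SO_2\times SO_4$ and $S(O_2\times O_4)$. Then $S=S_{\{2\}}$, $L=L_{\{2\}}$ and $N/S=O_2$. The fixed set of $S$ in $\PP(V)$ is the line $\Pi=\PP(\RR^2\otimes\CC)$, which meets every $K$-orbit.

The stabilizer $K_v$ of a vector $v\ne0$ is $Spin_4$ or $Spin_5$, and so is connected. Moreover,
\begin{equation}\label{witt}
[v]\in\Pi\ \hbox{ and }\ k[v]\in\Pi\quad\Longrightarrow\quad k\in NK_v.
\end{equation}
Indeed, the restriction of $k$ to the real span of $\operatorname{Re}v$ and $\operatorname{Im}v$ extends to an isometry of $\RR^2$.

\begin{definition}
An {\rm $O_2$-pair} $(F,f)$ consists of a complex manifold $F$ of pure dimension, on which $O_2$ acts by biholomorphisms, and an equivariant holomorphic map $f:F\to\Pi$ that is nowhere locally constant. We require that, for each $v\in\RR^2\setminus\{0\}$, the reflection fixing $v$ act trivially on $f^{-1}([v])$. A morphism of pairs is an equivariant holomorphic map commuting with the maps to $\Pi$.
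\end{definition}

\begin{proposition}\label{pairs}
Equivalence classes of $m$-dimensional $SU_4$-manifolds $M$ of type $\fsp_4$ without fixed points correspond bijectively to isomorphism classes of $O_2$-pairs $(F,f)$ of dimension $m-4$. Here $F$ is the fixed set of $S$ in $M$, and $M/K=F/O_2$. Every morphism of pairs extends uniquely to an equivariant holomorphic map.
\end{proposition}

\pf Given $M$, consider the analytic set $\{(p,\ell):\fh_\ell\subset\fg_p\}\subset M\times\PP(V)$. Its projection to $M$ is closed and dense, so it is all of $M$. Thus every $\fg_p$ is a proper subalgebra of codimension at most $5$. By Proposition \ref{subalg} and Lemma \ref{sandwich}, it is conjugate to $\fsp_4$ or preserves a non-zero proper subspace of $\CC^4$. In either case the description of the algebras $\fh_\ell$ shows that it contains only one of them. Our set is therefore the graph of a continuous, hence holomorphic, equivariant map $\varphi:M\to\PP(V)$. It is a submersion over the open $G$-orbit $\{q\ne0\}$.

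The connected group $K_v$ fixes $\varphi^{-1}([v])$ pointwise. Hence $F=\varphi^{-1}(\Pi)$ is the fixed set of $S$, which is a complex submanifold, and $f=\varphi|_F$ satisfies the condition on reflections. By (\ref{witt}), $M$ is the topological quotient of $K\times F$ by
\begin{equation}\label{rel2}
(k\nu s,x)\sim(k,\nu x),\qquad \nu\in N,\quad s\in K_v,\quad [v]=f(x).
\end{equation}
In particular $M/K=F/O_2$.

Let $M_+=\varphi^{-1}(\PP(V)\setminus\RR\PP^5)$, and let $F_+\subset F$ be the preimage of one of the two discs of $\Pi\setminus\RR\PP^1$. Sending a non-real point $[v]$ to the oriented plane spanned by $\operatorname{Re}v$ and $\operatorname{Im}v$, we get a smooth equivariant map $M_+\to K/L$ with fiber $F_+$. So $M_+=K\times_LF_+$. Since rotations move the points of $\RR\PP^1$, the set $F\setminus f^{-1}(\RR\PP^1)$ is dense in $F$, and $F$ has pure dimension $m-4$. If $f$ were constant on an open set, its value would be fixed by rotations and so would satisfy $q=0$. The isotropy would then be horospherical on an open subset of $M_+$, which is impossible. Thus $(F,f)$ is an $O_2$-pair.

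We have $\fg/\fl=\CC^2\otimes\CC^4$, where the factors are the complexifications of $\RR^2$ and $\RR^4$. For $\ell\in\Pi$ the image of $\fh_\ell$ in this space is $\ell^\perp\otimes\CC^4$, where $\ell^\perp\subset\CC^2$ is the line $q$-orthogonal to $\ell$. Also, $\fh_\ell\cap\fl$ is the complexified Lie algebra of $S$. If $\ell$ is not real, neither is $\ell^\perp$. So the family $\fh_{f(x)}$, $x\in F_+$, satisfies the assumptions of Lemma \ref{ind}, and $M_+$ carries the complex structure given by that lemma.

By (\ref{rel2}), a morphism of pairs extends uniquely to a continuous equivariant map. The extension is holomorphic on $M_+$ by Lemma \ref{ind}. As $M\setminus M_+$ is a real submanifold of codimension $5$, it is holomorphic everywhere. In particular the pair determines $M$.

It remains to realize an arbitrary pair $(F,f)$. Lemma \ref{ind} makes $K\times_LF_+$ a $K$-manifold with an equivariant holomorphic map to $\PP(V)$ that extends $f$. Thus $\fh_{f(x)}\subset\fg_x\subset\fg_{f(x)}$, and the outer terms coincide when $q\ne0$ at $f(x)$. So this manifold is of type $\fsp_4$ and has no fixed points. Its pair is $F\setminus f^{-1}(\RR\PP^1)$.

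Now fix a unit vector $v_0\in\RR^2$ and put $C=f^{-1}([v_0])$. This is a smooth hypersurface, transversal to the vector field $\xi_F$ of a generator $\xi$ of $\mathfrak{so}_2$ and preserved by $-1\in SO_2$. Let $A=\{q=1\}\subset V$. The manifold $(A\times C)/\{\pm1\}$, with $K$ acting on $A$, has the pair
$$
\bigl(SO_2(\CC)v_0\times C\bigr)/\{\pm1\}.
$$
Write $t\in SO_2(\CC)$ as $t_0\exp(is\xi)$ with $t_0\in SO_2$ and $s\in\RR$. For $c\in C$ define $tc$ by following the field $J\xi_F$ for time $s$, whenever this is possible, and then applying $t_0$. Here $J$ is the complex structure of $F$.

The map $[tv_0,c]\mapsto tc$ is defined on an open set and is locally biholomorphic by transversality. It is injective, because $f(tc)=[tv_0]$ determines $\pm t$. It commutes with $SO_2$. It also commutes with the reflection $r$ fixing $v_0$, since $rtr=t^{-1}$ and $rc=c$. Hence an invariant neighborhood of $f^{-1}(\RR\PP^1)$ is the pair of an invariant open subset of $(A\times C)/\{\pm1\}$.

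We have realized two invariant open sets that cover $F$. By the statement on morphisms, the two $K$-manifolds are canonically equivalent over their intersection, and we glue them there. The result is Hausdorff, because the pieces are preimages of open subsets of $F/O_2$.\qed

Fixed points are accounted for by one more piece of data.

\begin{definition}
An {\rm $O_2$-triple} $(F,f,E)$ consists of a two-dimensional $O_2$-pair with $F/O_2$ connected, and a closed submanifold $E\subset F$, possibly empty. Each component of $E$ is required to be an $O_2$-invariant curve of self-intersection $-1$ that $f$ maps isomorphically onto $\Pi$.
\end{definition}

\begin{theorem}\label{six}
Equivalence classes of connected $6$-dimensional $SU_4$-manifolds of type $\fsp_4$ correspond bijectively to isomorphism classes of $O_2$-triples. The manifold $M(F,f,E)$ of a triple is obtained from the manifold of the pair $(F,f)$ by contracting each component of $KE$ to a point.
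\end{theorem}

\pf A non-trivial $6$-dimensional $SU_4$-module is either $V$, or the sum of a trivial module with $\CC^4$ or its dual. Only $V$ is of type $\fsp_4$. So near a fixed point $M$ is a ball in $V$, and the fixed points are isolated. Blow them all up and apply Proposition \ref{pairs}. Each exceptional divisor meets $F$ in the exceptional curve of the blow-up of $\RR^2\otimes\CC$ at the origin. We obtain a triple, from which $M$ is recovered as stated.

Conversely, take a triple. Let $M'$ be the manifold of $(F,f)$, and let $E_0$ be a component of $E$. The inverse of $f|_{E_0}$ is a morphism from $(\Pi,\mathrm{id})$, which is the pair of $\PP(V)$. It extends to a holomorphic section of $\varphi:M'\to\PP(V)$ with image $KE_0$. Along $E_0$, the tangent spaces of $F$ and $KE_0$ intersect in the $S$-fixed part of $T(KE_0)$, which is $TE_0$. So the normal bundle of $KE_0\cong\CC\PP^5$ restricts on the line $E_0$ to the normal bundle of $E_0$ in $F$. It is therefore $\mathcal O(-1)$.

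A hypersurface $\CC\PP^5$ with this normal bundle is the exceptional divisor of the blow-up of a smooth point \cite{Gr}. The hypersurfaces $KE_0$ are disjoint and form a locally finite family, since $M'/K=F/O_2$. So they can all be contracted, and the action descends. The two constructions are inverse to each other.\qed

For example, $V$ corresponds to the blow-up of $\CC^2$ with its exceptional curve. For the hypersurface $\{q(v)=\sin z\}\subset V\times\CC$, the set $E$ has infinitely many components.

\section{Classification of Actions}

We can now state the main result. In items (ii)--(iv) the invariant domains are the preimages under $\tau$ of relatively open subintervals of its range.

\begin{theorem}\label{main}
Let $n\ge2$, and let $SU_n$ act non-trivially by biholomorphic transformations on a connected complex manifold $M$ of dimension $m\le2n-2$. Then $M$ is equivalent to one of the following:

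\noindent (i) $M(I,F,D)$, for a datum with $I\ne\emptyset$ and $\dim F=m-\dim G/P_I$;

\noindent (ii) for $n\ge3$ and $m=2n-2$: an invariant domain in $\PP\times\PP^*$, in $\mathcal B$ or in $\mathcal B/\ZZ_2$, an invariant domain in $\PP\times\PP$ containing the diagonal, or the dual of a domain of one of the last three kinds;

\noindent (iii) for $n=m=2$: an invariant domain in $\CC\PP^1\times\CC\PP^1$, in $\PP(\operatorname{Sym}^2\CC^2)$ or in $\mathcal X$;

\noindent (iv) for $n=4$ and $m=5$: an invariant domain in $\PP(\bigwedge^2\CC^4)$ or in $\mathcal Q^5$;

\noindent (v) for $n=4$ and $m=6$: $M(F,f,E)$, for an $O_2$-triple $(F,f,E)$.

\noindent All these occur. Two manifolds of the list are equivalent if and only if they come from isomorphic data, come from isomorphic triples, or are the same domain.
\end{theorem}

\pf Combine Proposition \ref{three} with Theorems \ref{horo}, \ref{open} and \ref{six}, passing to the dual action in case (b$^*$). Manifolds from different items differ in $n$, in $m$, or in their generic isotropy algebra.\qed

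Few sets $I$ occur in item (i). Up to the duality $i\mapsto n-i$, those with $\dim G/P_I\le2n-2$ are the following.
$$
\begin{array}{l|c|c}
I&\dim G/P_I&\dim F\\ \hline
\{1\}&n-1&\le n-1\\
\{2\},\ n\ge4&2n-4&\le2\\
\{1,2\}\hbox{ and }\{1,n-1\},\ n\ge3&2n-3&\le1\\
\{1,2,3\},\ n=4&6&0\\
\{1,3\}\hbox{ and }\{2,3\},\ n=5&8&0\\
\{3\},\ n=6&9&\le1\\
\{3\},\ n=7&12&0
\end{array}
$$
For $m\le2n-5$ only the first row of item (i) remains, which gives the description in the introduction. For $m=n$ the list is fully explicit. Let $\widehat{\CC\PP^n}$ be the blow-up of $\CC\PP^n\supset\CC^n$ at the origin, and let $\ZZ_k$ act on $\CC^n$ by scalars.

\begin{corollary}\label{dimn}
Up to duality, a connected $n$-dimensional complex manifold with a non-trivial action of $SU_n$ is equivalent to one of the following:

\noindent (i) $\CC\PP^{n-1}\times\Sigma$, where $\Sigma$ is a Riemann surface;

\noindent (ii) an invariant domain in $\CC\PP^n$ or in $\widehat{\CC\PP^n}/\ZZ_k$, $k\ge1$;

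\noindent (iii) the quotient of $(\CC^n\setminus\{0\})/\ZZ_k$ by $z\sim dz$, where $k\ge1$ and $0<|d|<1$;

\noindent (iv) the manifold of complete flags in $\CC^3$ ($n=3$), or $\Gr(2,4)$ ($n=4$);

\noindent (v) an invariant domain in $\CC\PP^1\times\CC\PP^1$, in $\PP(\operatorname{Sym}^2\CC^2)$ or in $\mathcal X$ ($n=2$).
\end{corollary}

\pf By Theorem \ref{main} and the table, apart from (iv) and (v) we have $I=\{1\}$, and $F$ is a Riemann surface. The trivial circle action gives (i). It is classical that for a non-trivial action $F$ is a rotation-invariant domain in $\CC\cup\{\infty\}$ or an elliptic curve $\CC^*/\lambda^{\ZZ}$, with $t$ acting as multiplication by $t^k$ for some $k\ge1$. If $D_1$ is empty, we get a domain in $\Ind_I(\CC\cup\{\infty\})=\widehat{\CC\PP^n}/\ZZ_k$, or a manifold (iii) with $d^k=\lambda$. Otherwise $k=1$ and $D_1=\{0\}$, and we get a domain in $\CC\PP^n$.\qed

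The effective actions in this list are those on domains in $\CC\PP^n$ and in $\mathcal X$, and those in (ii) and (iii) with $(k,n)=1$. This is the classification of \cite{IK}, provided that the inner radius $r=0$ is admitted in the last theorem there.

It remains to see that $2n-2$ is the exact limit of Theorem \ref{main}. Let $P\subset G$ be the stabilizer of a plane in $\CC^n$, so that $P=G$ for $n=2$. The action on the lines of this plane gives a surjection $P\to PGL_2(\CC)$. For a torsion-free cocompact discrete subgroup $\Gamma\subset PGL_2(\CC)$, let $H_\Gamma\subset P$ be its preimage, and put $M_\Gamma=G/H_\Gamma$.

\begin{proposition}\label{sharp}
For every $n\ge2$, $M_\Gamma$ is a compact connected $K$-manifold of dimension $2n-1$. Its isotropy algebras are neither horospherical nor conjugate to an algebra of Example \ref{alg}. Its orbit space is the hyperbolic $3$-manifold defined by $\Gamma$. The manifolds $M_\Gamma$ and $M_{\Gamma'}$ are equivalent if and only if $\Gamma$ and $\Gamma'$ are conjugate.
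\end{proposition}

\pf The manifold $M_\Gamma$ fibers over $\Gr(2,n)$ with fiber $PGL_2(\CC)/\Gamma$, so it is compact of dimension $(2n-4)+3$. The Lie algebra $\fh$ of $H_\Gamma$ has codimension $2n-1$ and acts on the plane by scalars. It is not horospherical, because $\fu$ annihilates only one line. Since $G=KP$ and $K\cap P$ maps onto $PU_2$, the orbit space is $PU_2\backslash PGL_2(\CC)/\Gamma$.

An equivalence between $M_\Gamma$ and $M_{\Gamma'}$ is $G$-equivariant, so one exists if and only if $H_\Gamma$ and $H_{\Gamma'}$ are conjugate in $G$. A conjugating element normalizes their common Lie algebra $\fh$. The normalizer of $\fh$ is $P$: this is clear for $n=2$, and for $n\ge3$ the group $P$ is maximal in $G$ and $\fh$ is not an ideal of $\fg$. Conjugacy of $H_\Gamma$ and $H_{\Gamma'}$ under $P$ is the same as conjugacy of $\Gamma$ and $\Gamma'$.\qed

\begin{remark}\rm
We do not classify all actions with $m\ge2n-1$, but Theorem \ref{horo} and Proposition \ref{pairs} hold in every dimension. By Proposition \ref{subalg}, for $n\ne4$ Theorem \ref{horo} covers every connected $K$-manifold, of any dimension, whose local $G$-orbits have dimension at most $2n-3$.
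\end{remark}

\end{document}
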